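\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\LPF}{\mathsf{LPF}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\term}[1]{\emph{\textbf{#1}}}

\title{Lempel Ziv Computation In Place}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We compute the LZ77 and the LZ78 factorization of a read-only text of length $n$ over an integer alphabet in deterministic $\Oh{n}$ time and in place: apart from the array that finally holds the $z$ factors, two integers each, we use a constant number of words.
If the factor positions may be stored in compressed form, then $(1+\epsilon)z\lg n+z\lg(n/z)+\Oh{\lg n}$ bits suffice, output included, for any constant $\epsilon>0$.
\end{abstract}

\section{Introduction}
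Data is often compressed because memory is scarce, so a compressor should not need much more memory than its own result.
The LZ77~\cite{ZL77} and LZ78~\cite{ZL78} factorizations can be written down with two integers per \emph{factor}, yet the classic linear time algorithms keep several integers per \emph{text position}.
Fischer, I and K\"oppl~\cite{FIK} reduced this to little more than one.
They compute either factorization in $\Oh{n/\epsilon^2}$ time within $(1+\epsilon)n\lg n+\Oh{n}$ bits, output included.
We show that, in the same model, the memory needed for the output is already enough.

\begin{theorem}\label{thm:main}
Let $T$ be a read-only text of length $n$ over an integer alphabet, and let $z$ be the number of its LZ77 (resp.\ LZ78) factors, which is not known in advance.
The factorization can be computed deterministically in $\Oh{n}$ time within either of the following bounds, both of which include the output:
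\begin{enumerate}
\item[(a)] $2z\lceil\lg n\rceil+\Oh{\lg n}$ bits, the output being the array of the $z$ pairs (position, reference);
\item[(b)] $(1+\epsilon)z\lg n+z\lg(n/z)+\Oh{\lg n}$ bits, for any constant $\epsilon>0$.
\end{enumerate}
Afterwards, any factor can be looked up in constant time.
\end{theorem}

Since $z\lg(n/z)\le n$, part~(b) replaces $n$ by $z$ in the leading term of~\cite{FIK}.
Part~(a) exploits that an increasing sequence of positions is compressible.
We do not know whether $\epsilon=0$ is possible in~(b).
The constants in our running times are large, and we do not track their dependence on $\epsilon$.

\subsubsection{Related Work.}
For LZ77 over an alphabet of size $\sigma$, deterministic linear time is possible with $n\lg n+\Oh{\sigma\lg n}$ bits~\cite{GB}, and with $\Oh{n\lg\sigma}$ bits~\cite{FIKS,MNN}.
In the latter space, packed texts can be factorized in $\Oh{n\lg\sigma/\sqrt{\lg n}}$ time~\cite{KK}.
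Kosolobov~\cite{Kos} uses $\epsilon n$ bits besides the output, and $\Oh{n(\lg\sigma+\lg\lg n)}$ time.
Algorithms based on the run-length BWT~\cite{PP} or on grammars~\cite{NII} adapt their space to the repetitiveness of the text, but their time bounds are superlinear.
Fischer et al.~\cite{FGGK} find an approximation with $(1+\epsilon)z$ factors in $\Oh{z}$ words and $\Oh{\epsilon^{-1}n\lg n}$ randomized time.

For LZ78, deterministic linear time is possible with $\Oh{n}$ words~\cite{Nak} and with $\Oh{n\lg\sigma}$ bits~\cite{FIKS,MNN}.
Dynamic tries give $\Oh{z}$ words and $\Oh{n+z\lg^2\lg\sigma/\lg\lg\lg\sigma}$ time~\cite{FG}.

We build on several known ideas.
Our main tool is the construction of partitioning sets and sparse suffix trees by Kosolobov and Sivukhin~\cite{KoS}.
Matching sampled positions by their left and right contexts goes back to~\cite{KU} and was used for LZ77 in~\cite{Ell,KK}.
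Processing one block of the text against another appears in~\cite{KKP}, and refining the blocks without earlier occurrence top-down in~\cite{BT,FGGK}.
For LZ78 we superimpose the trie on a suffix tree~\cite{Nak,FIK}, one text block at a time, as is done for dictionary matching in~\cite{FGGK}.
Gaining space by compressing a sorted array is the idea of~\cite{FMP}.

\section{Preliminaries}
The text $T[0..n)$ consists of integers of size $n^{\Oh{1}}$.
As in~\cite{FIK}, it is read-only and its last letter is unique.
We work on a word RAM and assume that $n$ is large.
A \term{word} has $\Theta(\lg n)$ bits, and a \term{cell} has $\lceil\lg n\rceil$ bits.
Let $\lambda$ be the smallest power of two with $\lambda\ge\lg n$.

A fragment $[x,y)$ of a string $V$ is \term{old} if $V[x..y)$ also occurs at a position smaller than $x$, called a \term{source}. Otherwise it is \term{new}.
Subfragments of old fragments are old, and leftmost occurrences are new.
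$\LPF_V[x]$ is the length of the longest old fragment starting at $x$, or $0$ if there is none. We write $\LPF$ for $\LPF_T$.
The function $x+\LPF_V[x]$ is non-decreasing.

A \term{chain} is a set of fragments, none of which contains another.
It is determined by the sorted list of its starts and the sorted list of its ends.
The maximal old fragments of a string form a chain.

\subsection{Lempel Ziv Factorization}
A \term{parse} of $T[0..c)$ cuts it into \term{pieces}, each of which is old or a single letter.
We often use the following consequence:
\begin{equation}\label{eq:hit}
\text{Every new fragment starting before $c$ contains the last position of a piece.}
\end{equation}
A piece starting at $x$ is \term{greedy} if its length is $\max(1,\LPF[x])$.
The \term{LZ77 factorization} is the parse of $T$ into greedy pieces.
The reference of an old factor is any of its sources, and a new letter refers to itself.
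No parse of $T$ has fewer than $z$ pieces.
No parse has more than $z$ greedy pieces, because two of them cannot start in the same factor.
By~\eqref{eq:hit}, $T$ has at most $z$ disjoint new fragments.

In the \term{LZ78 factorization}, each factor is the longest earlier factor (possibly empty) that matches at its position, followed by one letter.
Its reference is the index of that earlier factor.
The $i$-th factor has length at most $i$, so $z\ge\sqrt n$.

The \term{plain} output format is an array of $z$ pairs of cells, holding the starting positions and the references.
The \term{compact} format stores the references in $z$ cells, and the positions in the Elias--Fano code~\cite{Eli}, which takes $z\lg(n/z)+\Oh{z}$ bits and offers constant time access.
Theorem~\ref{thm:main} follows from three statements.

\begin{proposition}\label{prop:many}
Let $\gamma,\epsilon>0$ be constants.
If $z\ge n^\gamma$, then either factorization can be computed in the compact format in $\Oh{n}$ time within $(1+\epsilon)z\lg n+z\lg(n/z)$ bits.
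\end{proposition}

\begin{lemma}\label{lem:few}
For $k\le\lceil n^{1/20}\rceil$, the first $\min(k,z)$ LZ77 factors can be computed in $\Oh{n}$ time with $\Oh{1}$ words besides the plain array of the factors found so far.
\end{lemma}

\begin{lemma}\label{lem:plain}
If $z\ge n^{\Omega(1)}$, then the compact format can be turned into the plain format in $\Oh{z}$ time within $2z$ cells and $\Oh{1}$ words.
\end{lemma}
\begin{proof}
Let $w=\lceil\lg n\rceil$ and $h=\lfloor\frac12\lg z\rfloor$.
For each factor, let $d$ be the amount by which the number in the top $h$ bits of its position exceeds that of the previous position.
We encode the factor by its reference, the low $w-h$ bits of its position, and a code for $d$.
This code is a 0-bit if $d=0$. Otherwise it is a 1-bit, followed by $\lfloor d/2^{h-2}\rfloor$ in unary and the low $h-2$ bits of $d$.
The values $d$ sum to less than $2^h$.
Hence all but $\sqrt z$ factors take $2w-h+1$ bits, and any $i$ factors take at most $2wi+3$ bits.

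While we switch to this encoding, $\Omega(z\lg n)$ bits stay free.
So we can recode a constant fraction of the factors at a time, closing the holes by shifting.
We then move the codes to the right end of an area of $2wz+3$ bits and decode them from left to right.
This never overwrites an unread code.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
For~(a) put $\gamma=\epsilon=1/20$, and for~(b) put $\gamma=\min(\epsilon/2,1/20)$.
For LZ77 we first apply Lemma~\ref{lem:few} with $k=\lceil n^\gamma\rceil$, which stays within the claimed space.
If this finishes the text, we keep the plain output.
Otherwise, and always for LZ78, we have $z\ge n^\gamma$ and apply Proposition~\ref{prop:many}.
For~(a) its bound is at most $2z\lg n$, and we finish with Lemma~\ref{lem:plain}.
\qed\end{proof}

\subsection{Data Structures}
With $\Oh{1}$ words and in linear time, one can list the occurrences of a pattern~\cite{CP} and find the least rotation of a string~\cite{Duv}.
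Searching a string for its first half gives its smallest period, if that is at most half its length.
By the periodicity lemma, the occurrences of a string of length $2m$ that start in a range of $m$ positions form an arithmetic progression.
If there are at least two, their difference is the smallest period of the string.

For Proposition~\ref{prop:many} we fix a small constant $\eta>0$, depending on $\gamma$ and $\epsilon$, and omit roundings.
\emph{Constants hidden in time bounds may depend on $\eta$; those hidden in space bounds do not.}
In this setting $n^{\Omega(1)}$ words are available.
So radix sort takes linear time on inputs of that size, and the tables for rank, select and operations within words take negligible space.

\begin{lemma}[Kosolobov and Sivukhin~\cite{KoS}]\label{lem:ks}
Let $V$ be a read-only string of length $\Theta(ms)\le n^{\Oh{1}}$ with letters of size $n^{\Oh{1}}$, where $s\ge4$ and $m\ge n^{\Omega(1)}$.
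In deterministic $\Oh{ms}$ time and $\Oh{m}$ words one can build the sparse suffix tree of any $\Oh{m}$ suffixes, and a set $S$ of $\Oh{m}$ positions such that
\begin{itemize}
\item for $s\le x<|V|-s$, whether $x\in S$ depends only on $V[x-s..x+s]$, and
\item every fragment of length $s+1$ that avoids $S\cup\{0,|V|-1\}$ has a period of at most $s/4$.
\end{itemize}
\end{lemma}

\subsubsection{Excerpts.}
Cut $T$ into blocks of length $t$, keep $m$ of them, and replace each maximal stretch of other blocks by $t$ fresh letters, all distinct.
The resulting \term{excerpt} has length $\Oh{mt}$.
A table of $\Oh{m}$ words gives constant time access to it.
Its old fragments contain no fresh letter, so we can regard them as old fragments of $T$.

\subsubsection{Tame Sequences.}
A sequence is \term{tame} if it splits into a constant number of non-decreasing subsequences. First fit finds such a split.
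Subsequences of tame sequences, and their images under non-decreasing functions, are tame.
A tame sequence of at most $M$ integers from $[0,U]$ can be stored in $\Oh{M\lg(2+U/M)}$ bits, with constant time access and $\Oh{M}$ construction time.
For this we use one Elias--Fano code per subsequence, and bit vectors with rank support that tell the subsequences apart.

\section{LZ77}
The factor starting at $x$ ends where the last maximal old fragment containing $x$ ends, unless it is a new letter.
We distribute the old fragments that matter over many chains, according to their lengths and to the locations of their sources.
A single chain can be generated in a small fraction of $z$ words.
However, we can neither keep all chains in memory nor rebuild the chains of long fragments more than a constant number of times.

The way out is to follow the factorization without knowing its text positions.
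We record only how the endpoints of the chains interleave, which takes few bits per fragment.
Where a long factor is followed by many short ones, a recursive call reports, for all possible points of entry, where the factorization leaves that region.
Deeper calls are more numerous, but they deal with much shorter fragments.

Sect.~\ref{sec:few} proves Lemma~\ref{lem:few}.
Sects.~\ref{sec:chains}--\ref{sec:book} prove Proposition~\ref{prop:many} for LZ77.

\subsection{Few Factors}\label{sec:few}
Consider a parse of a prefix of $T$ with $\Oh{k}$ pieces and known sources. Let $H$ be the set of last positions of the pieces.
A fragment of the prefix that avoids $H$ lies inside an old piece.
We shift it to the left by the smallest multiple of the distance between that piece and its source that makes it start before the piece.
This preserves its content.
Repeating the step, we reach in $\Oh{k}$ time an occurrence that meets $H$, called the \term{trace} of the fragment.
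An \term{$m$-range} is an interval $[im,(i+1)m)$ within distance $3m$ of $H$. There are $\Oh{k}$ of them.

\subsubsection{Equality Tests.}
Two fragments of the parsed prefix can be compared in $\Oh{k^3\sqrt n}$ time with $\Oh{1}$ words.
Let $m=\lceil\sqrt n\rceil$.
We compare the first $m$ and the last $2m$ letters directly.
For each offset $o=0,m,2m,\dots$, let $x'$ and $y'$ be the starts of the traces of the two subfragments of length $3m$ at offset $o$.
Choose $d\in[0,m)$ such that $m$ divides $x'+d$.
It suffices to check that $T[x'+d..x'+d+2m)$ occurs at $y'+d$, since this check covers the offsets $[o+m,o+2m)$.

We group the checks by the pair of $m$-ranges containing $x'+d$ and $y'+d$.
For each of the $\Oh{k^2}$ pairs, we compute one progression of occurrences in $\Oh{m}$ time.
We then recompute all traces in $\Oh{kn/m}$ time and perform the checks that belong to this pair.

\subsubsection{Finding a Factor.}
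Let the next factor start at $x$, and let $M=\lceil n^{3/4}\rceil$.
By~\eqref{eq:hit}, a binary search with pattern matching around $H$ yields $\min(\LPF[x],3M)$ and a source in $\Oh{kM\lg n}$ time.
It remains to treat $\LPF[x]\ge3M$. In this case we now have a parse of $T[0..x+3M)$.

With this parse we enumerate the occurrences of $Y=T[x..x+2M)$ before $x$.
For each $M$-range we compute the progression of occurrences of $Y$ in it.
We then trace all fragments $[iM,(i+3)M)$ with $iM<x$, and translate the progression back to $[iM,(i+1)M)$.
This gives $\Oh{n/M}$ progressions, one at a time, in $\Oh{kM+k^2n/M}$ time.

Meanwhile we maintain the length $\ell$ and a source of the best match so far.
They extend the parse to $T[0..x+\ell]$.
Write $X=T[x..x+\ell]$.
To \emph{try} a position $y<x$, we test whether $X$ occurs at $y$, and if so we increase $\ell$ as far as possible by direct comparisons.

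For each progression we try its first term $y_0$, after which the current $X$ does not occur at $y_0$.
Suppose that there are further terms, with difference $p$.
If $X$ has period $p$, then it occurs at none of them.
Otherwise, an occurrence must align the first violation of period $p$ in $X$ with the first violation after $y_0$.
Both must lie in the parsed prefix, so we find them by binary search with equality tests, and try the one resulting position.

In the end $\ell=\LPF[x]$.
The factor has cost $\Oh{\ell+k^3n^{3/4}\lg n}$ time, and $k$ factors cost $\Oh{n+n^{19/20}\lg n}=\Oh{n}$.
This proves Lemma~\ref{lem:few}.

\subsection{Maximal Old Fragments}\label{sec:chains}
\begin{lemma}\label{lem:chain}
Let $V$ be $T$ or an excerpt, of length $\Oh{mt}$, where $t$ is a power of two and $m\ge n^{\Omega(1)}$. Put $\kappa=\lg(2+t/\lambda)$.
The chain $F$ of maximal old fragments of $V$ of length at least $t$ has $\Oh{m\min(t,\lambda)}$ members.
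After a preprocessing in $\Oh{mt}$ time, called \term{opening} $F$, we can
\begin{itemize}
\item \term{report} the members in some order, each with a source, and
\item \term{scan} their starts, or their ends, in increasing order.
\end{itemize}
Either operation takes $\Oh{m\min(t,\lambda)\kappa^2}\subseteq\Oh{mt}$ time. Everything works in $\Oh{m}$ words.
\end{lemma}
\begin{proof}
For $t<16$ we can store the whole array $\LPF_V$ with sources~\cite{CI}.
Otherwise let $s=t/4$, pad $V$ with fresh letters to length $\Theta(mt)$, and take $S$ from Lemma~\ref{lem:ks}.

\paragraph{Anchors.}
A \emph{run} is a maximal periodic fragment $[r,r')$ of length at least $s$ whose smallest period $p$ is at most $s/4$.
Its \emph{root} is the least rotation of $V[r..r+p)$.
Two runs overlap in fewer than $s/2$ positions, so there are $\Oh{m}$ runs, of total length $\Oh{mt}$.
We find them in $\Oh{mt}$ time by testing and extending the aligned blocks of length $s/2$, skipping blocks inside the run found last.

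The \emph{anchors} are the positions in $S$ and, for each run, the positions $r$ and $r'$ and the first two occurrences of its root.
Anchor $a$ has \emph{reach} $h_a=\min(a,2s)$, which for a run end $r'$ is raised to at least $r'-r$.
The reaches sum to $\Oh{mt}$.
For $0\le d\le h_a$, consider the anchors $a'<a$ with $h_{a'}\ge d$ and $V[a'-d..a')=V[a-d..a)$.
Let $G(a,d)$ be the length of the longest common prefix of $V[a..]$ with any such $V[a'..]$, or $-\infty$ if there is none.
Then $e_a(x)=a+G(a,a-x)$ is non-decreasing, and it is at most $e(x)=x+\LPF_V[x]$.

We define $\hat e(x)\le e(x)$ such that equality holds whenever $\LPF_V[x]\ge t$.
Suppose first that $[x,x+2s]$ lies in a run $[r,r')$ with period $p$.
\begin{itemize}
\item If $e_{r'}(x)>r'$, put $\hat e(x)=e_{r'}(x)$.
This case applies, and is exact, whenever $e(x)>r'$, because a best source then has a run end of sufficient reach at the same offset.
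\item Otherwise, if $x\ge r+p$, put $\hat e(x)=r'$, with source $x-p$.
\item Otherwise put $\hat e(x)=e_a(x)$ for the first occurrence $a\ge x$ of the root.
If $e(x)\ge x+t$, then the leftmost occurrence of $V[x..e(x))$ starts in the first period of a run with the same root. So it has an anchor at the same offset.
\end{itemize}
For any other $x$, put $\hat e(x)=e_a(x)$ for the first $a\in S\cap[x+s,x+2s]$.
If there is no such $a$, then $[x+s,x+2s]$ lies in a run starting at some $r>x$, and we take $a=r$.
In both cases every occurrence of $V[x..x+t)$ has an anchor at the same offset.

\paragraph{Computing $G$.}
We output each function $G(a,\cdot)$ as a sequence of \emph{steps} in order of increasing $d$.
A step consists of an interval of $d$, the common value, and an anchor $a'$ attaining it.
When opening $F$, we build the sparse suffix trees of the suffixes and of the reversed prefixes at the anchors.

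We split the tree of reversed prefixes into heavy paths and process them top-down.
For a path $P$, let $d_P$ be one more than the string depth of the node from which $P$ hangs, or $0$ for the topmost path.
Let $A_P$ consist of the anchors below the top of $P$ whose reach is at least $d_P$.
For $a\in A_P$, let $\key(a)$ be the minimum of $h_a$ and the string depth of the last node of $P$ on the way to $a$.
For $d_P\le d\le\key(a)$, the anchors considered in $G(a,d)$ are exactly the $a'<a$ in $A_P$ with $\key(a')\ge d$.

The sets $A_P$ are handed down in suffix order.
With lowest common ancestor queries we build the sparse suffix tree of $A_P$, made binary, in $\Oh{|A_P|}$ time.
At a node $v$ of this tree, the \emph{owner} of $d\ge d_P$ is the smallest anchor below $v$ with key at least $d$.
Then $G(a,d)$ is the string depth of the lowest ancestor of $a$ at which $a$ does not own $d$, or $-\infty$ if there is none.
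Each owner owns an interval ending at its key, and it loses prefixes of this interval as we move up.

We keep the owners in a list sorted by key, which is also sorted by position.
At each node we first process the child with fewer leaves and set its list aside.
We then process the other child and insert the owners that were set aside, one by one.
An insertion starts with a predecessor search.
The newcomer is discarded if the current owner of its key is smaller.
Otherwise it deletes the larger anchors with keys up to its own, which are adjacent to it, and we shorten its interval and that of its successor as needed.
Each insertion and each deletion yields $\Oh{1}$ steps, and an anchor is deleted at most once per path.

To count the insertions, fix a key shared by $w$ anchors of $A_P$.
The smaller children with at least $2^i$ and fewer than $2^{i+1}$ leaves are disjoint, and each has at most one owner with this key.
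So the number of insertions with this key is at most
\[
\sum_{0\le i\le\lg|A_P|}\min(w,|A_P|/2^i)=\mathcal{O}\bigl(w\,(1+\lg(|A_P|/w))\bigr).
\]
Charge $1+\lg(|A_P|/w)$ to each of the $w$ anchors.
An anchor meets $\Oh{\lg m}$ paths, and its next path $P'$ has $|A_{P'}|\le w$.
Hence its charges telescope to $\Oh{\lambda}$.
On the other hand, Gibbs' inequality for the distribution $d\mapsto2^{-(d-d_P+1)}$ bounds the charges on $P$ by $2\sum_{a\in A_P}(\key(a)-d_P+1)$.
Over all paths this is at most $2\sum_a(h_a+1)=\Oh{mt}$.
Thus there are $\Oh{m\min(t,\lambda)}$ list operations and steps.

Only one list is searched at a time.
Keys below $\min(t\lambda^3,m)$ are indexed by a bit trie of degree $\Theta(\lambda)$, at cost $\Oh{\kappa}$ per operation.
Larger keys go to a balanced tree, at cost $\Oh{\lambda}$.
If $t\lambda^3>m$, then $\lambda=\Oh{\kappa}$.
Otherwise only $\Oh{m/\lambda^3}$ anchors have large keys, and each is inserted $\Oh{\lambda^2}$ times.
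So one \emph{pass} over all steps takes $\Oh{m\min(t,\lambda)\kappa}$ time.

\paragraph{Reporting.}
The positions split into $\Oh{m}$ intervals on which the case and the anchor defining $\hat e$ are fixed.
A first pass finds the only unknown boundaries, namely where $e_{r'}$ first exceeds $r'$.
A second pass stores $\hat e$, with sources, at both ends of every interval.
Now $x$ starts a member of $F$ iff $\hat e(x)\ge x+t$ and $\hat e(x-1)<\hat e(x)$, and this member ends at $\hat e(x)$.
Inside an interval this can only happen where two steps meet.
So a further pass reports $F$, and the bound on $|F|$ follows.

\paragraph{Scanning.}
We have to sort distinct integers of size $\Oh{mt}$.
For $t\le\lambda$ a bit vector suffices.
For $t>m$ we have $\kappa=\Theta(\lambda)$, and each of $\Oh{\lambda}$ passes collects the next $m$ integers in a heap.
Otherwise, form $\Oh{m\lambda}$ buckets of $t/\lambda$ consecutive values, and let $B=m\lambda/\kappa$.
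One pass counts the integers in each of the next $B$ buckets.
We choose the longest prefix of these buckets that holds at most $2B$ integers.
A second pass stores their offsets within the buckets, addressed by select queries on the unary counts, and we heapsort each bucket.
Counts and offsets take $\Oh{\kappa}$ bits each.
Every repetition uses up $B$ buckets or at least $B$ integers, so $\Oh{\kappa}$ repetitions suffice.
\qed\end{proof}

\subsection{Algorithm}\label{sec:algo}
We parse the text in segments.
Suppose that an array holds the positions of a parse of $T[0..c)$ with at most $b$ pieces, where $b\ge n^\gamma$.
Given a power of two $\tau$, the next \term{segment} is $[c,c')$, where initially $c'=\min(n,c+\eta^2b\tau)$.

For a power of two $t\le2\tau$, the \term{$t$-windows} are the fragments $[c+it,c+(i+2)t)$, cut off at $n$, that start in the segment.
A $t$-window is \term{marked} if it is new or if $t\ge\tau$.
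Each $t$-window lies in the $2t$-window in whose first half it starts, so the marked windows form a binary forest.
Every new fragment of length at most $t$ that starts in the segment lies in a marked $t$-window.

\subsubsection{Levels.}
Let $t\le\tau$, and suppose that at most $\eta b$ of the $2t$-windows are marked.
Take the blocks of length $t$ that are within distance $2t$ of such a window or of the last position of a piece.
There are $\Oh{b}$ of them.
Given a parameter $K\le\lg^{\Oh{1}}n$, cut this sequence of blocks into $K$ equal parts, and extend each part by the next two blocks of the sequence.
For each pair of parts, form the excerpt keeping their union and apply Lemma~\ref{lem:chain} with $m=\Theta(b/K)$.
We obtain at most $K^2$ \term{chains of level $t$}.

\begin{lemma}\label{lem:level}
Let $x\in[c,c')$ with $\LPF[x]\ge t$.
If $\LPF[x]<2t$, or if $x$ lies in a marked $2t$-window, then a member of a chain of level $t$ contains $[x,x+\min(\LPF[x],2t))$.
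\end{lemma}
\begin{proof}
The first condition implies the second, since $[x,x+\LPF[x]]$ is new.
So the fragment lies in some part.
Its leftmost occurrence is new, and hence lies in a marked $2t$-window or meets the last position of a piece.
So it lies in some part as well, and the fragment is old in the excerpt of this pair.
\qed\end{proof}

We compute the marks for $t=\tau/2,\tau/4,\dots,1$.
By Lemma~\ref{lem:level}, a child of a marked $2t$-window is old iff a member of a chain of level $t$ contains it.
We decide this for all children by scanning these chains one after another, with $K=1/\eta$.
If more than $\eta b$ windows get marked, we \term{shorten} the segment by moving $c'$ to the start of the first surplus window.
Looking at the last shortening, we see that a shortened segment contains at least $\eta b/3$ disjoint new fragments.

The marking takes $\sum_t\Oh{bt}=\Oh{b\tau}$ time.
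We store the forest with two bits per node, in $\Oh{\eta b}$ words.
From it, the marked windows of any level can be listed in $\Oh{b\lg(2\tau)}$ time.
The next lemma is proved in Sect.~\ref{sec:book}.

\begin{lemma}\label{lem:segment}
In $\Oh{b\tau}$ time and with $\Oh{\eta b}$ additional words, we can append to the array a parse of $[c,c')$ in which every piece but the last is greedy or has length at least $\tau$.
If $\eta^2b\tau\ge n$, then every piece but the last is greedy.
\end{lemma}

\subsubsection{Outline.}
We go over the text three times.
\begin{description}
\item[First Round:] Estimate $z$ by computing a nearly optimal parse.
\item[Second Round:] Compute the factor positions.
\item[Third Round:] Compress the positions and compute the references.
\end{description}

\subsubsection{Details.}
In the \textbf{first round}, $b$ is the maximum of $n^\gamma$ and the current number of pieces.
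For each segment we compute the marks for $\tau=1,2,4,\dots$ until the segment is shortened or reaches $n$, and then apply Lemma~\ref{lem:segment}.
No shortening happens for $\tau=1$.
A segment first shortened at $\tau$ keeps length at least $\eta^2b\tau/2$, because the previous attempt was not shortened.
So its cost $\Oh{b\tau}$ is linear in its length.
The last segment costs $\Oh{n}$.

A segment contributes at most $2\eta^2b$ pieces that are not greedy.
The values $\eta b/3$ of the shortened segments sum to at most $z$.
Hence there are at most $(1+6\eta)z$ pieces before the last segment, and at most $(1+7\eta)z$ after it.
We keep the working area in front of the growing array, and shift the array between segments in $\Oh{b}$ time.

In the \textbf{second round} we fix $b$ as the number of pieces just obtained, so $z\le b\le2z$, and discard the parse.
We fix $\tau$ as the smallest power of two with $\eta^2b\tau\ge n$.
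Starting at $c=0$, we apply Lemma~\ref{lem:segment}, drop the last piece unless $c'=n$, and repeat.
By~\eqref{eq:hit}, a shortened segment yields at least $\eta b/3-1$ factors.
So there are $\Oh{1}$ segments, each costing $\Oh{b\tau}=\Oh{n}$ time.

In the \textbf{third round} we write the Elias--Fano code of the positions.
The array is then reused for the references, and the entries of new letters are already correct.
For each power of two $t<\tau$, we take the blocks of length $t$ within distance $2t$ of the last position of a factor, and form pairs of parts with $K=1/\eta$ as above.
An old factor with length in $[t,2t)$ lies in some pair together with its leftmost occurrence.
So a member of the chain of this pair contains the factor, and by greediness they end at the same position.
At most one factor of such a length ends in each block.
With a table over the blocks of the pair, we match each reported member to its factor in constant time and write the shifted source.
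Factors of length at least $\tau$ are handled likewise with $V=T$ and $t=\tau$.
The time is $\sum_t\Oh{bt}=\Oh{n}$.

Altogether we use $(1+\Oh{\eta})z\lg n+z\lg(n/z)$ bits.
For small enough $\eta$, this proves Proposition~\ref{prop:many} for LZ77.

\subsection{Bookkeeping the Factorization by Ranks}\label{sec:book}
It remains to prove Lemma~\ref{lem:segment}. Put
\[
t_0=\min(\tau,\lambda),\qquad N=bt_0,\qquad \mu=2+\tau/\lambda,\qquad C=N\lg^2\mu .
\]
Then $N$ bits are $\Oh{b}$ words, $N\mu=\Oh{b\tau}$, and $b\lg^2(2\tau)=\Oh{C}$.
Each chain has $\Oh{N}$ members and, once open, is scanned in $\Oh{C}$ time.

\subsubsection{Short Chains.}
We first combine the levels below $t_0$.
Given $K$, split the marked $t_0$-windows into $K$ equal groups.
Take the members of the chains of all levels $t<t_0$, each cut to at most its last $2t$ positions, and also the single positions of the marked $1$-windows.
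For each group, keep the fragments that meet one of its windows.
The maximal ones among them form a \term{short chain}.
By Lemma~\ref{lem:level}, the greedy piece at any $x\in[c,c')$ with $\LPF[x]<t_0$ is contained in a member of a short chain.

We open a short chain by merging its ingredients in order of increasing $t$.
At level $t$ the intermediate result has $\Oh{Kbt}$ members, so this takes $K^{\Oh{1}}C$ time.
All endpoints lie in $\Oh{b/K}$ intervals of length $\Oh{t_0}$.
Hence the Elias $\gamma$-codes of their differences take $\Oh{b/K}$ words.

\subsubsection{Tiers and Zones.}
Let $L_j=\tau/2^{2^j}$, and let $J$ be the first $j\ge1$ with $L_j\le t_0$. Then $J\le1+\lg\lg\mu$.
For $1\le j\le J$, \term{tier} $j$ consists of the chains of the levels $t$ with $\max(L_j,t_0)\le t\le2L_{j-1}$, formed with $K_j=2^j/\eta$.
Tier $J$ also gets the short chains.
If $\eta^2b\tau\ge n$, tier~$1$ also gets the chain of Lemma~\ref{lem:chain} for $V=T$ and $t=\tau$.
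While scanning, we cut all fragments off at $c'$ and drop those that become redundant.

Let $f_j(x)$ be the largest end of a member of tier $j$ that starts at or before $x$, or $-\infty$ if there is none. Define
\[
f(x)=\min\Bigl(c',\ \max\bigl(f_1(x),\ x+1,\ x+\min(\LPF[x],\tau)\bigr)\Bigr)\quad\text{for }c\le x<c',
\]
and $f(x)=x+1$ for $x\ge c'$.
This function is non-decreasing.
We call $[x,f(x))$ a \term{jump}, and $x,f(x),f^2(x),\dots$ the \term{orbit} of $x$.
The jumps on the orbit of $c$ up to $c'$ form a parse as required by Lemma~\ref{lem:segment}.
There are $\Oh{b\lg(2\tau)}=\Oh{N}$ of them: a greedy piece with length in $[t,2t)$ starts in a marked $2t$-window, and only $\Oh{1}$ start in each.

Let $D_0=[c,c')$ and $D_J=\emptyset$.
For $0<j<J$, let $D_j$ be the part of the segment covered by marked $L_j$-windows. Then $D_j\subseteq D_{j-1}$.
For these $j$,
\begin{equation}\label{eq:short}
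\text{an old fragment inside $D_j$ is shorter than $4L_j\le\tau$,}
\end{equation}
since otherwise it would contain a new window.
The maximal intervals of $D_j$ are the \term{$j$-zones}, and the positions from $c$ on that lie outside $D_j$ are the \term{$j$-cuts}.
Let $\cut_j(y)$ be the first $j$-cut at or after $y$.
Let $\phi_j(y)$ be the last position on the orbit of $y$ that is at most $\cut_j(y)$.
Tier $j$ knows the jump at $\phi_j(y)$ unless this jump passes a $(j-1)$-cut:

\begin{lemma}\label{lem:tier}
Let $1\le j\le J$, let $x=\phi_j(y)$ lie in $D_{j-1}$, and let $v=\cut_{j-1}(x)$.
If $f(x)\le v$, then $f_j(x)=f(x)$. If $f(x)>v$, then $f_j(x)>v$.
\end{lemma}
\begin{proof}
The jump at $x$ contains a $j$-cut.
For $j<J$, consider the $L_j$-window in whose first half $x$ lies.
Either it contains this cut and is therefore old, or the jump extends beyond it.
In both cases $\LPF[x]\ge L_j$.
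For $j=J$, the short chains cover the values of $\LPF[x]$ below $t_0$.
Now Lemma~\ref{lem:level} gives $f_1(x)=f(x)$ if $j=1$.
If $j>1$, then $x$ lies in a marked $4L_{j-1}$-window, and the same lemma gives
\[
\min(f_j(x),x+4L_{j-1})=\min(f(x),x+4L_{j-1}).
\]
By~\eqref{eq:short}, $\min(f(x),v)<x+4L_{j-1}$. The claim follows.
\qed\end{proof}

A position $y\in[c,c']$ is a \term{$j$-entry} if it is a $j$-cut, or if $y\le f(u)$ for the first position $u$ of its $j$-zone.
Every $(j-1)$-entry is a $j$-entry, and so is the end of a jump that contains a $j$-cut.
The $j$-entries $q_1<\dots<q_p$ of one zone satisfy $q_p\le f(q_1)$. Hence their orbits interleave:
\begin{equation}\label{eq:inter}
f^a(q_1)\le\dots\le f^a(q_p)\le f^{a+1}(q_1)\qquad\text{for all }a\ge0 .
\end{equation}
For any bound $v\ge q_p$, the number of jumps that these orbits make without exceeding $v$ therefore takes at most two values.
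So their last positions up to $v$ form two non-decreasing sequences.
In particular, $\phi_j$ maps every increasing sequence of $j$-entries to a tame sequence.

\subsubsection{The Recursion.}
A \emph{list} is an increasing sequence of $\Oh{N}$ positions.
It is open if we can currently scan it in $\Oh{C}$ time.
The \emph{rank} of $x$ in a list is the number of its elements that are at most $x$.

Procedure $\Exit_j$ receives two open lists $Q$ and $A$, and the indices of some $j$-entries in $Q$.
For each such entry $q$, it returns the rank of $\phi_j(q)$ in $A$. The result is tame.
Since $\phi_J$ is the identity, $\Exit_J$ just scans both lists together.

We now implement $\Exit_{j-1}$ with tier $j$ and $\Exit_j$. Write $K=K_j$.
We work with $\Oh{K^3}$ lists: $Q$, $A$, the starts and the ends of each chain of tier $j$, and the starts and the ends of the $(j-1)$-zones and of the $j$-zones.
The zones are regenerated from the forest for each scan.
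We open chains on demand, and keep at most two chains of this tier open.

The \term{signature} of a position is the vector of its ranks in all these lists.
Its \emph{number} is the sum of the ranks.
Numbers identify and order the positions that occur in the lists.
Given a tame sequence of indices into one list, we obtain the signatures of these elements by scanning this list against every other list a constant number of times.
The signature of any $x$ tells us which zones contain $x$, the indices of their endpoints, and for each chain the index of the last member starting at or before $x$.
So, from the signatures of a tame sequence of positions $x$, we get those of the zone endpoints and of $f_j(x)$ with $K^{\Oh{1}}$ scans.

Let $M=N/K^\alpha$ for a sufficiently large absolute constant $\alpha$.
We split the given entries into \emph{batches} of size $M$.
For a $(j-1)$-cut $q$ we have $\phi_{j-1}(q)=q$, and a scan gives the answer.
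The other entries of a batch are advanced along their orbits in \emph{phases}, which sweep over the lists from left to right.
\begin{enumerate}
\item Take the next $M$ unprocessed elements of each list and compute their signatures.
Among the lists that have further elements, let $w$ be the smallest of the last elements taken; put $w=c'$ if there is no such list.
The phase processes the set $W$ of taken positions up to $w$.
Their numbers lie in a range of size $\Oh{K^3M}$, so a bit vector with rank support addresses them.

\item Call $y\in W\cap[c,c']$ a \emph{state} if it belongs to the batch, is a $j$-cut, or satisfies $y\le f_j(u)$ for the first position $u$ of its $j$-zone.
States are $j$-entries; in the last case this follows from~\eqref{eq:short}.
Calling $\Exit_j$ for every pair of lists gives the signature of $x=\phi_j(y)$ for every state $y$.

\item Call $y$ \emph{final} if $x\notin D_{j-1}$ or $f_j(x)>\cut_{j-1}(x)$.
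By Lemma~\ref{lem:tier} we then have $\phi_{j-1}(y)=x$, whose rank in $A$ is known.
Otherwise put $g(y)=f_j(x)=f(x)$.
Then $\phi_{j-1}(g(y))=\phi_{j-1}(y)$.
Since $g(y)$ is the end of a member containing a $j$-cut, it is a state in the phase that processes it.

\item For each unfinished entry $q$, in increasing order, continue its \emph{walk} $q,g(q),g^2(q),\dots$ until it reaches a final state or exceeds $w$.
Record the answer, or the number of the current position.
\end{enumerate}

The last step must not traverse a state repeatedly.
The walk of $q$ consists of $q$ and, up to $\cut_{j-1}(q)$, the ends of those jumps on its orbit that contain a $j$-cut.
Walks from different $(j-1)$-zones are disjoint.
Let $q_1<\dots<q_p$ be the entries of the batch in one zone.

\begin{lemma}\label{lem:merge}
If a state $y$ lies on the walks of $q_i$ and $q_{i'}$ with $i'<i$, then it lies on the walk of $q_1$ or on that of $q_{i-1}$.
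\end{lemma}
\begin{proof}
Let $y=f^a(q_i)=f^{a'}(q_{i'})$. By~\eqref{eq:inter}, $a'\in\{a,a+1\}$.
If $a'=a$, then $a\ge1$ and $y=f^a(q_{i-1})$.
The jump into $y$ on the orbit of $q_{i-1}$ contains the one on the orbit of $q_i$, and hence a $j$-cut.
If $a'=a+1$, then $y=f^{a+1}(q_1)$.
The jump into $y$ on the orbit of $q_1$ contains the one on the orbit of $q_{i'}$, and hence a $j$-cut.
\qed\end{proof}

We therefore store two bits per state, telling whether it was visited and whether it was visited by the first walk of its zone.
A walk that meets a visited state stops and copies the result of $q_1$ or of $q_{i-1}$ accordingly.
This takes constant time per state and per entry.

\subsubsection{Space.}
Every sequence stored in the first three steps is a non-decreasing function of $y$ or of $\phi_j(y)$, and hence tame.
The answers found so far are a subsequence of the tame result.
The current positions are tame as well.
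Indeed, an entry $q>w$ is still at $q$.
The other unfinished entries lie in the $(j-1)$-zone of $w$.
Each of them is at the first position of its orbit beyond $w$, or at the first one beyond $\cut_j(w+1)$.
By~\eqref{eq:inter}, this makes at most five non-decreasing sequences in total.

So a phase stores $K^{\Oh{1}}$ tame sequences, of length $\Oh{K^3M}$ and with values $\Oh{K^3N}$.
For large enough $\alpha$ they take $\Oh{N/K}$ bits.
Together with its two open chains, the call holds $\Oh{b/K_j}=\Oh{\eta b/2^j}$ words.
This sums to $\Oh{\eta b}$ over the recursion stack.
Opening and scanning need $\Oh{\eta b}$ temporary words, and only $\Oh{1}$ of these operations are in progress at a time.

\subsubsection{Time.}
Each phase but the last uses up $M$ elements of some list.
So a call of $\Exit_{j-1}$ has $K_j^{\Oh{1}}=2^{\Oh{j}}$ batches, phases, openings, scans and recursive calls.
Opening a chain of tier $j$ costs $2^{\Oh{j}}(bL_{j-1}+C)$.
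The inherited lists $Q$ and $A$ stay open and are only scanned.
If each of $\Exit_0,\dots,\Exit_{J-1}$ is called once from outside, then $\Exit_{j-1}$ runs $2^{\Oh{j^2}}$ times.
The total time is
\[
\sum_{j=1}^{J}2^{\Oh{j^2}}(bL_{j-1}+C)
\le b\tau\sum_{j\ge1}2^{\Oh{j^2}-2^{j-1}}+2^{\Oh{J^2}}N\lg^2\mu
=\Oh{b\tau+N\mu}=\Oh{b\tau}.
\]

\subsubsection{Writing the Positions.}
We build a sorted array that, after step $j$, holds $c$ and the ends of all jumps between $c$ and $c'$ on the orbit of $c$ that contain a $j$-cut.
For $j=0$ it holds only $c$.
In step $j=1,\dots,J$ we call $\Exit_{j-1}$ on all its elements, with the array as $Q$ and $A$, and discard the answers.
The array contains the first orbit position in every $(j-1)$-zone that the orbit visits.
So the visited states outside $Q$ are exactly the missing positions.
After each phase, one more scan of the lists turns them into text positions, which we append.

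At the end of the step we radix sort the appended positions, $\eta b$ at a time, and merge each group backwards into the sorted part.
Over all steps this takes $\Oh{Jb\lg^2(2\tau)}=\Oh{b\tau}$ time.
Since $D_J=\emptyset$, the array finally holds the whole parse.
This proves Lemma~\ref{lem:segment}.

\section{LZ78}
The LZ78 factors form a trie, in which the parent of a factor is the factor it refers to.
We superimpose this trie on the suffix tree of a block of the text, and choose the block length as a small constant fraction of the current number of factors.
The suffix tree is then small, while the block is long enough to pay for a traversal of the whole trie.

\subsection{Algorithm}
Suppose that the first $k$ factors cover $T[0..c)$.
We store the shape of their trie as balanced parentheses, with children sorted by letter.
An array $E$ lists, in pre-order, the last text position of each factor, so the edge into node $v$ has the letter $T[E[v]]$.
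This takes $k$ cells and $\Oh{k}$ bits.

Let $\beta=\max(\eta k,n^{1/4})$, and let $U$ be $T[c..\min(n,c+\beta))$ followed by a fresh letter.
In $\Oh{\beta}$ time and words we build the suffix tree of $U$ with sorted children~\cite{Far} and level ancestor queries~\cite{NS}.
Then we proceed as follows.
\begin{description}
\item[Superimposing:]
For each suffix tree edge we count the trie nodes lying on it.
To this end we read the trie in pre-order and move a pointer in the suffix tree, one letter down for an opening parenthesis and one letter up for a closing one.
A subtree whose string does not occur in $U$ is skipped by counting parentheses.
At a suffix tree node we merge the two sorted lists of children.
Each suffix tree node corresponds to at most one trie node, so this takes $\Oh{k+\beta}$ time.

\item[Parsing:]
As in~\cite{FIK}, we find the next factor by walking from the root towards the leaf of its position, guided by level ancestor queries.
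The first edge that is not completely filled with trie nodes receives the new node.
We increment its count and record the last position of the factor there.
The time is linear in the length of the factor.
We stop at the end of $T$, or when a factor would contain the fresh letter.

\item[Merging:]
A second joint traversal writes the parentheses of the enlarged trie and yields the pre-order numbers of the new nodes.
We spread out $E$ from right to left and insert their entries.

\item[Last Factor:]
If text remains, we find one more factor by a pre-order scan of the trie, comparing letters directly with $T$, and insert it.
This takes $\Oh{k+\beta}$ time.
\end{description}
A block costs $\Oh{k+\beta}=\Oh{\beta/\eta}$ time, which also pays for moving the arrays in memory.
Every block but the last advances $c$ by at least $\beta$, so the total time is $\Oh{n}$.
Since $z\ge\sqrt n$, the space is $z$ cells and $\Oh{\eta z}$ words.

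\subsection{Bookkeeping the References}
It remains to turn the trie into the compact format.
We scan $E$ a total of $1/\eta$ times.
Each scan extracts the next $\eta z$ smallest entries, using a buffer of twice that size and linear time selection.
We sort these entries and append the factor positions they determine to the Elias--Fano code.
Next we replace the entries of $E$ by factor indices, $\eta z$ at a time, by sorting them and merging them with the code.

Now we need the array $R$ with $R[E[v]]=E[\mathsf{parent}(v)]$, where the root has index $0$.
Parent queries take constant time with $\Oh{z}$ bits~\cite{NS}.
We let $E$ shrink from the right and keep the known entries of $R$, in order, in the vacated cells.
A bit vector marks their indices.
In one step we form the pairs $(E[v],E[\mathsf{parent}(v)])$ for the last $\eta z$ remaining nodes.
This is possible because parents precede their children in $E$.
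We sort the pairs, release their cells, and merge them with the known part of $R$ from left to right.
After $1/\eta$ steps of $\Oh{z}$ time each, $R$ has replaced $E$.

We have used $(1+\Oh{\eta})z\lg n+z\lg(n/z)$ bits.
This proves Proposition~\ref{prop:many} for LZ78 and completes the proof of Theorem~\ref{thm:main}.

\end{document}
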